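# THE MONODROMY OF THE FINITE PRYM–BRILL–NOETHER LOCI

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

If the Brill–Noether number is zero, a general curve carries finitely many linear series $g^r_d$, and they are permuted as the curve moves. Eisenbud and Harris proved that the resulting monodromy group is transitive ([EH]). By work of Bercov and Proctor and of Edidin, it contains the alternating group when $r+1\neq g-d+r$ ([BP], [E]). For general curves of given gonality transitivity is due to Larson, Larson and Vogt ([LLV]), and the groups are studied further in the recent preprints [X1], [X2].

The same question can be asked on a Prym variety. Let $\pi:\tilde C\to C$ be a connected étale double cover of a curve of genus $g$, with involution $\iota$. Its Prym–Brill–Noether loci are
$$V^r=\{L\in \mathrm{Pic}^{2g-2}(\tilde C)\ :\ \mathrm{Nm}\,L=\omega_C,\ \ h^0(L)\ge r+1,\ \ h^0(L)\equiv r+1 \bmod 2\}.$$
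Throughout the paper $r\geq 3$, $n=r(r+1)/2$ and $g=n+1$. In this genus $V^r$ is finite and reduced for a general $\pi$ (Welters, [W]). Whenever $V^r$ is finite, its length is
$$N=2^{r(r-1)/2}\,n!\,\prod_{i=1}^r\frac{(i-1)!}{(2i-1)!}$$
(De Concini and Pragacz, [DP], Theorem 9).

Jensen and Payne ask for the monodromy action on a finite $V^r$ when $C$ is a general $k$-gonal curve ([JP], Problem 3.6(5)). Bud proved that the action is transitive over the whole moduli space $\mathcal R_g$ of double covers, by specializing to a pointed Brill–Noether problem ([Bu]). Jensen proved that $V^r$ remains finite for a general $k$-gonal $C$ if $k\ge r+1$ ([J]). To our knowledge the group had not been determined, even over $\mathcal R_g$.

Let $\mathcal H_{g,k}$ be the space of double covers $\pi$ together with a simply branched map $C\to\mathbf P^1$ of degree $k\geq 3$. It is irreducible ([BF]). Given a fixed-point-free involution of a set of $N$ elements, the even permutations commuting with it form the Weyl group $W(D_{N/2})$. Our result is the following.

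**THEOREM** *Let $k\ge r+2$. At a general point of $\mathcal H_{g,k}$ the locus $V^r$ consists of $N$ distinct points, on which $\iota^*$ acts freely. Their monodromy group, both over $\mathcal H_{g,k}$ and over $\mathcal R_g$, is*
$$W(D_{N/2}).$$
*The statement about $\mathcal H_{g,k}$ is false for $k=r+1$.*

For $r=3,4,5$ one has $N=16,\ 768,\ 292864$. In the first case $V^3$ is the singular locus of the theta divisor of a general Prym sixfold ([D]), so these sixteen points have monodromy $W(D_8)$. The bound $r+2$ is about $\sqrt{2g}$, while a general curve has gonality about $g/2$. We do not determine the group for $k\le r+1$.

The proof goes as follows. We specialize $\tilde C$ to a rational curve with $2n+1$ nodes, placed by means of a root of unity so that its quotient is a limit of $k$-gonal curves. In section 2 we show that on such a curve the points of $V^r$ solve an explicit eigenvalue problem.

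When the nodes move apart, the solutions are labelled by shifted standard tableaux with signs. Letting two pairs of nodes interact gives explicit permutations of the labels, in the manner of [EH]. In section 3 we classify the equivalence relations which they preserve.

Each of these permutations moves many points, because many branches of the discriminant meet at the boundary. In section 4 we prove that, at a suitable boundary point, the branches are distinct. This produces a single reflection, and then all of $W(D_{N/2})$. In section 5 we exclude odd permutations, using theta characteristics and the mapping class group.

We work over the complex numbers.

*Notation.*

- The shifted diagram of a strict partition $\lambda$ consists of the boxes $(i,j)$, also written $ij$, with $i\le j<i+\lambda_i$. Boxes are ordered componentwise.
- The *content* of $(i,j)$ is $j-i$. A box of content $0$ is *diagonal*.
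- A *tableau* of shape $\lambda$ is a listing of its boxes compatible with the order. It is determined by its sequence of contents.
- $\delta=(r,r-1,\dots,1)$. This shape has $n$ boxes and $N/2^{n-r}$ tableaux ([Th]).

## 2. Rational nodal curves and an eigenvalue problem

Fix $k\ge r+2$ and put
$$\theta=\frac{\pi}{2k-2},\qquad \rho=e^{i\theta},\qquad q=\rho^2,\qquad \kappa(\epsilon)=1+\frac{4\epsilon\sin^2\theta}{(1-\epsilon)^2}=\frac{(1-q\epsilon)(1-q^{-1}\epsilon)}{(1-\epsilon)^2}.$$
Then $\theta\le\pi/8$ and $(2r+1)\theta<\pi$. Moreover $\kappa(1/\epsilon)=\kappa(\epsilon)$, $\kappa(0)=1$ and $\kappa(-1)=\cos^2\theta$.

Let $a=(a_1,\dots,a_p)\in(\mathbf C^*)^p$, let $I=\{\pm1,\dots,\pm p\}$, and put $z_{\pm t}=\pm a_t$. We assume that the $4p$ points $\rho^{\pm1}z_j$ are distinct. Let $X'_a$ be the curve obtained from $\mathbf P^1$ by identifying $\rho z_j$ with $\rho^{-1}z_j$ for each $j\in I$. It has arithmetic genus $2p$ and carries the involution $\iota(z)=-z$.

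Every torsion-free sheaf $M$ of rank one on $X'_a$ with $\chi(M)=1$ is obtained from $\mathcal O_{\mathbf P^1}(p\cdot0+p\cdot\infty)$ by imposing conditions
$$f(\rho z_j)=u_j\,f(\rho^{-1}z_j),\qquad j\in I. \tag{2.1}$$
Here $u_j\in\mathbf C$, and $u_j=0$ exactly at the nodes where $M$ is not locally free.

For an odd integer $\ell$, let $E_\ell$ be the span of the $2p$ monomials $z^e$ with $|2e-\ell|<2p$. Let $H_\ell\subset E_\ell$ be the subspace defined by (2.1). We put
$$y_j=u_j\prod_{l\ne j}\frac{\rho^{-1}z_j-\rho z_l}{z_j-z_l},\qquad \Lambda=\left(y_j\,\frac{(1-q)z_j}{z_j-qz_l}\right)_{j,l\in I}. \tag{2.2}$$
The matrix $\Lambda$ is a form of the Lax matrix of Ruijsenaars and Schneider ([RS]).

**2.3 LEMMA** *(i) $H_\ell\cong\ker(\rho^\ell-\Lambda)$.*

*(ii) The dimensions of $H_\ell$ and $H_{\ell+2}$ differ by at most one.*

*(iii) The principal minor of $\Lambda$ indexed by $K\subset I$ is $\prod_{j\in K}y_j\prod_{\{j,l\}\subset K}\kappa(z_j/z_l)^{-1}$.*

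*Proof.* (i) Write $f\in E_\ell$ as $z^{(\ell+1)/2-p}h(z)$, with $\deg h<2p$. Then (2.1) reads
$$\rho^{\ell+1-2p}h(\rho z_j)=u_jh(\rho^{-1}z_j).$$
Expand the right side by Lagrange interpolation at the points $\rho z_l$. The conditions then say that the vector with entries $h(\rho z_j)/\prod_{l\neq j}(z_j-z_l)$ lies in $\ker(\rho^\ell-\Lambda)$.

(ii) Both spaces have codimension at most one in the subspace of $E_\ell+E_{\ell+2}$ defined by (2.1).

(iii) This is Cauchy's determinant. ∎

Consider the $\iota$-invariant form
$$\varpi=\frac{z^{2p-1}\,dz}{\prod_{l\in I}(z-\rho z_l)(z-\rho^{-1}z_l)},$$
with residues $c_j$ at $\rho z_j$ and $c'_j$ at $\rho^{-1}z_j$. Write the sections of $\omega_{X'_a}(0+\infty)$ as $f\varpi$. One sees that $M\otimes\iota^*M\cong\omega_{X'_a}(0+\infty)$ if and only if
$$u_ju_{-j}=-\frac{c'_j}{c_j}=\prod_{l\neq j}\frac{\rho z_j-\rho^{-1}z_l}{\rho^{-1}z_j-\rho z_l}\quad\text{for all } j.$$
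In the coordinates $y$ this is
$$y_jy_{-j}=\prod_{l\ne j}\kappa(z_j/z_l). \tag{2.4}$$

Choose locally square roots $\gamma_{jl}=\gamma_{lj}=\gamma_{-j,-l}$ of $\kappa(z_j/z_l)$, with $\gamma_{j,-j}=\cos\theta$. The solutions of (2.4) are $y_j=e^{iv_j}\prod_{l\neq j}\gamma_{jl}$, with $v_{-j}=-v_j$. By 2.3(iii),
$$\det(Y-\Lambda)=\sum_{K\subset I}(-1)^{|K|}\,Y^{2p-|K|}\prod_{j\in K}e^{iv_j}\prod_{j\in K,\ l\notin K}\gamma_{jl}. \tag{2.5}$$
This polynomial is palindromic. We write it as $(2Y\cos\theta)^pF_p(Z)$, where $Z=(Y+Y^{-1})/(2\cos\theta)$. Thus $F_1=Z-\cos v_1$.

For $p=2$ put $v=v_1$, $w=v_2$, $\epsilon=a_1/a_2$, $\gamma_+=\gamma_{1,2}$, $\gamma_-=\gamma_{1,-2}$, and
$$P=\gamma_+\cos\tfrac{v-w}2,\quad P'=\gamma_+\sin\tfrac{v-w}2,\quad Q=\gamma_-\cos\tfrac{v+w}2,\quad Q'=\gamma_-\sin\tfrac{v+w}2 .$$
Expanding (2.5) and using $\kappa(\epsilon)\kappa(-\epsilon)-\cos^2\theta\,(\kappa(\epsilon)+\kappa(-\epsilon))=1-2\cos^2\theta$, we find
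$$F_2(Z)=Z^2-2PQ\,Z+P^2+Q^2-1. \tag{2.6}$$
In particular $F_2(1)=(P-Q)^2$. We need a version of this for all $p$. It is the nodal analogue of the classical fact that the theta divisor cuts a double divisor on the Prym variety.

**2.7 LEMMA** *For fixed $a$, the differential of the function $F_p(1)$ of $v_1,\dots,v_p$ vanishes wherever $F_p(1)$ does.*

*Proof.* Up to a nonzero factor, $F_p(1)$ is the determinant of the linear forms $\lambda_j(h)=h(\rho z_j)-u_jh(\rho^{-1}z_j)$ on $E_1$. The claim is clear if $\dim H_1\geq2$, so assume that $H_1$ is spanned by $f\neq0$.

For $h\in E_1$ the form $h(z)f(-z)\varpi$ is regular at $0$. Its residues at $\rho^{\pm1}z_j$ add up to $c_jf(\rho z_{-j})\lambda_j(h)$. Taking $h=f$, the residue theorem shows that $f$ has no term $z^p$. Hence the form is regular at $\infty$ for every $h$, and
$$\sum_jc_jf(\rho z_{-j})\,\lambda_j=0 .$$
This relation is nontrivial, since $f$ has fewer than $2p$ zeros in $\mathbf C^*$. The differential of the determinant is therefore proportional to
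$$\sum_j c_j\,f(\rho z_{-j})f(\rho z_j)\,du_j/u_j .$$
The terms $j$ and $-j$ cancel, because $c_j=c_{-j}$ and $u_ju_{-j}$ is constant. ∎

From now on $p=n$ and $a_n=1$, unless we speak of a diagonal block of $\Lambda$. Let $T$ be the variety of admissible $a$. Let $X_a$ be $X'_a$ with $0$ and $\infty$ identified. It has arithmetic genus $2g-1$.

Let $\mathcal M$ be the stack of integral nodal curves of genus $2g-1$ with an involution which fixes no smooth point and preserves the branches at each fixed node. It is smooth and irreducible, and the étale double covers of smooth curves are dense in it (cf. [B]). The curves $X_a$ define a map $T\to\mathcal M$.

The torsion-free sheaves of rank one with $\chi=0$ form a compactified Picard scheme, proper over $\mathcal M$ ([AK]). Let $\mathcal V$ be the closure in it of the union of the loci $V^r$.

**2.8 PROPOSITION** *Let $a\in T$, and let $L$ be a point of $\mathcal V$ over $X_a$. Then $L$ is a line bundle. Its pull-back to $X'_a$ satisfies (2.4), and*
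$$\dim\ker\big(\rho^{\pm(2c+1)}-\Lambda\big)\ge r-c\qquad(0\le c<r). \tag{2.9}$$
*Consequently $\Lambda$ is diagonalizable, with exactly these eigenvalues and multiplicities. The fibre of $\mathcal V$ over $X_a$ is finite.*

*Proof.* By semicontinuity $h^0(L)\geq r+1$. If $L$ is locally free at the fixed node, let $M$ be its pull-back to $X'_a$. Otherwise $L$ is the direct image of a sheaf $M'$ on $X'_a$, and we put $M=M'(\infty)$. In both cases $\chi(M)=1$ and $h^0(M)\ge r+1$.

The sections of $M$ vanishing to order $c+1$ at $0$ lie in $H_{2c+1}$. Those vanishing to that order at $\infty$ lie in $H_{-2c-1}$. This gives (2.9).

The $2r$ eigenvalues in (2.9) are distinct, and $2\sum(r-c)=2n$ is the size of $\Lambda$. So all the inequalities are equalities and $\Lambda$ is invertible. Invertibility gives $u_j\ne0$ for all $j$. The second case above is excluded, since it would give $\dim H_{-1}=h^0(M')\geq r+1$. Thus $L$ is a line bundle.

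The condition $L\otimes\iota^*L\cong\omega$ is closed among line bundles, so it holds for $L$. It implies (2.4), and it leaves at most two choices of $L$ for a given $M$.

Finally, the coefficients of $\det(Y-\Lambda)$ other than the leading one are homogeneous in $y$, and their only common zero is $y=0$. Indeed, if $y$ has support $K\neq\emptyset$, exactly one principal minor of size $|K|$ is nonzero. So prescribing the characteristic polynomial leaves finitely many $y$. ∎

Hence $\mathcal V$ is finite over an open neighbourhood $\mathcal U$ of the image of $T$. Let $\mathcal V'$ be the union of the components of $\mathcal V$ which dominate $\mathcal M$. It has degree $N$ over $\mathcal U$.

We will repeatedly use the following standard facts. Consider a finite map of degree $d$ from a reduced space to a smooth irreducible one, such that all components of the source are dominant. The map is open and satisfies going-down. Its fibres have at most $d$ points, and it is étale over every point whose fibre has $d$ points.

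We now enlarge $T$. In the coordinates $\epsilon_t=a_t/a_{t+1}$, let
$$S=\{\epsilon\in\mathbf C^{n-1}:\ \pm\epsilon_s\epsilon_{s+1}\cdots\epsilon_t\notin\{1,q,q^{-1}\}\ \text{ for all } s\le t\}.$$
Then $T$ is the complement of the coordinate hyperplanes in $S$. The entries of $\Lambda$ are regular on $S\times\mathbf C^I$, and the functions $\kappa(z_j/z_l)$ are units on $S$.

On $\epsilon_t=0$ the matrix $\Lambda$ is block triangular. Its diagonal blocks are the matrices (2.2) of $(a_1,\dots,a_t)$ and $(a_{t+1},\dots,a_n)$, each configuration being defined up to scale. Equation (2.4) splits in the same way.

The pull-back of $\mathcal V'$ to $T$ maps to $T\times\mathbf C^I$ by $L\mapsto y$. Let
$$W\subset S\times\mathbf C^I$$
be the closure of the components of the image which dominate $T$.

**2.10 LEMMA** *$W$ is finite over $S$, of degree between $1$ and $N$. Conditions (2.4) and (2.9) hold on $W$. The variety $W$ is preserved by the involution $y_j\mapsto y_{-j}$. For $t<n$ it is also preserved by the involution $\sigma_t$ which changes $a_t$ to $-a_t$ and exchanges $y_t$ with $y_{-t}$.*

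*Proof.* The two conditions are closed. The last paragraph of the proof of 2.8 applies over all of $S$ and gives finiteness. The bounds on the degree come from $\mathcal V'$. The first involution is $\iota^*$, and $\sigma_t$ only renames two nodes of $X_a$. ∎

The eigenvalues of $\Lambda$ on $W$ belong to a fixed finite set. Hence the characteristic polynomial of a diagonal block is locally constant on $W$ along any stratum of $S$ where that block is defined.

## 3. Signed tableaux and their permutations

In this section we describe the fibre $W_0$ of $W$ over the origin of $S$, and the monodromy along the coordinate axes.

For $0\le c\le k-2$ define $\varphi_c\in[0,\pi]$ by
$$\cos\varphi_c=\frac{\cos((2c+1)\theta)}{\cos\theta}.$$
The same numbers occur in the representation theory of Hecke–Clifford algebras ([JN]). We have $\varphi_0=0$ and $\varphi_{k-2}=\pi$, so $\varphi_{r-1}<\pi$. The function $s\mapsto\arccos(\cos s/\cos\theta)$ has derivative greater than $1$. Hence
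$$\varphi_{c+1}-\varphi_c>2\theta,\qquad\text{and}\qquad 2c\,\theta<\varphi_c<(2c+2)\theta\ \ \text{ for } 0<c<k-2. \tag{3.1}$$

**3.2 DEFINITION** *Let $\lambda\subset\delta$. A signed tableau of shape $\lambda$ is a sequence $x=(x_t)$ with $x_t=\pm\varphi_{c_t}$, where $(c_t)$ is the content sequence of a tableau of shape $\lambda$. The set of signed tableaux is $\Omega(\lambda)$. The change of sign of $x_t$ is denoted by $\sigma_t$.*

Thus $\Omega(\delta)$ has $N$ elements.

We call the pair $(x_t,x_{t+1})$ a *window*. Its two contents $c,c'$ are distinct. If $|c-c'|=1$ the two boxes are adjacent, and the window is a *domino*. Otherwise the boxes are incomparable and can be *exchanged*. Any two tableaux of the same shape, or of the same skew shape, are connected by exchanges.

To a window we attach the numbers
$$d=\frac{|\sin\frac12(x_t-x_{t+1})|}{\sin\theta},\qquad e=\frac{|\sin\frac12(x_t+x_{t+1})|}{\sin\theta}.$$
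By (3.1) both exceed $\sin(|c-c'|\theta)/\sin\theta\geq1$. Define $\psi^-,\psi^+\in(0,\pi)$ by
$$\sin(\psi^-/2)=1/d,\qquad\cos(\psi^+/2)=1/e,$$
and put $\Psi_t(x)=\{\psi^-,\psi^+\}$.

**3.3 LEMMA** *(i) For a domino $\psi^-=\psi^+$. For any other window $\psi^-<\pi/2<\psi^+$.*

*(ii) If $x_tx_{t+1}\ne0$, changing one sign in the window replaces $\Psi_t(x)$ by a disjoint set.*

*(iii) If the contents are $0$ and $c$, then $\psi^\pm$ depend only on $c$. Different values of $c$ give disjoint sets $\Psi_t(x)$.*

*(iv) $\Psi_t(x)$ determines $\cos x_t\cos x_{t+1}$.*

*Proof.* (i) Put $A=\sin((c-c')\theta)/\sin\theta$ and $B=\sin((c+c'+1)\theta)/\sin\theta$. Then
$$d^2e^2=\frac{A^2B^2}{\cos^2\theta},\qquad d^2+e^2=\frac{A^2+B^2-1}{\cos^2\theta}.$$
For a domino $A^2=1$, so $1/d^2+1/e^2=1$. For any other window $d,e>2\cos\theta>\sqrt2$.

(ii) A change of sign exchanges $d$ and $e$, so it replaces $\Psi_t(x)$ by $\pi-\Psi_t(x)$. By (i) these sets meet only if $d=e$, that is, only if $\sin x_t\sin x_{t+1}=0$.

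(iii) Here $d=e=\sin(\varphi_c/2)/\sin\theta$, which increases strictly with $c$. Moreover $\psi^-\le\pi/2$ and $\psi^+=\pi-\psi^-$.

(iv) Since $\psi^-\le\psi^+$, the set determines $d$ and $e$, hence $\cos(x_t\mp x_{t+1})$. ∎

For $\psi\in(0,\pi)$ we define an involution $\tau_{t,\psi}$ of $\Omega(\lambda)$. It fixes $x$ if $\psi\notin\Psi_t(x)$. Otherwise it replaces the window $(x_t,x_{t+1})$ by
$$\begin{cases}(x_{t+1},x_t)&\text{if }\psi=\psi^-\neq\psi^+,\\ (-x_{t+1},-x_t)&\text{if }\psi=\psi^+\neq\psi^-,\\ (-x_t,-x_{t+1})&\text{if }\psi=\psi^-=\psi^+.\end{cases}$$
Let $\Gamma(\lambda)$ be the group generated by all the $\sigma_t$ and $\tau_{t,\psi}$. It is transitive on $\Omega(\lambda)$.

Over the origin of $S$ all the diagonal blocks of $\Lambda$ have size two. By (2.4), (2.9) and the formula for $F_1$, a point of $W_0$ has coordinates
$$y_{\pm t}=e^{\pm ix_t}\cos\theta,\qquad\text{where } x_t\in\{\varphi_{c_t},-\varphi_{c_t}\},\quad 0\le c_t<r.$$
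We identify the point with the sequence $x$.

**3.4 LEMMA** $W_0\subset\Omega(\delta)$.

*Proof.* Let $x\in W_0$. By 2.8 each content $c$ occurs $r-c$ times in $x$.

Fix $p<n$. Since $W\to S$ is open, there are points of $W$ arbitrarily close to $x$ at which $\epsilon_p=0$ and the other $\epsilon_t$ are nonzero. At such a point $\Lambda$ is diagonalizable by (2.9), hence so are its two diagonal blocks. For $0\le c\le r$, let $h'_c$ and $h''_c$ be the multiplicities of $\rho^{2c+1}$ in these blocks. Then $h'_c+h''_c=r-c$, and $h'_c$ is the number of $t\le p$ with $c_t=c$.

Apply 2.3(i) and (ii) to both blocks. The differences $h'_c-h'_{c+1}$ and $h''_c-h''_{c+1}$ are at most $1$, and their sum is $1$. So $h'_c-h'_{c+1}\in\{0,1\}$. This says that the $h'_c$ are the lengths of the diagonals of a shifted diagram. As this holds for every $p$, the sequence $(c_t)$ comes from a tableau. ∎

**3.5 PROPOSITION** *$W_0=\Omega(\delta)$. Hence $W\to S$ has degree $N$ and is étale over the origin. Its monodromy group $G_T$, acting on $\Omega(\delta)$, commutes with $x\mapsto-x$, contains all the $\tau_{t,\psi}$, and is normalized by $\Gamma(\delta)$.*

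*Proof.* Let $x\in W_0$ and consider the axis with coordinate $\epsilon=\epsilon_t$. By going-down, $x$ lies on a curve in $W$ which dominates this axis. Along this curve the blocks of size two stay constant. For the block of size four, (2.6) shows that $PQ$ and $P^2+Q^2$ are constant, hence so are $P$ and $Q$. The curve is therefore given by
$$y_{\pm t}=\cos\theta\,(Q\pm iQ')(P\pm iP'),\qquad y_{\pm(t+1)}=\cos\theta\,(Q\pm iQ')(P\mp iP'), \tag{3.6}$$
where $P=\cos\frac12(x_t-x_{t+1})$, $Q=\cos\frac12(x_t+x_{t+1})$, and
$$P'^2=\kappa(\epsilon)-P^2=\sin^2\theta\Big(d^2+\frac{4\epsilon}{(1-\epsilon)^2}\Big),$$
$$Q'^2=\kappa(-\epsilon)-Q^2=\sin^2\theta\Big(e^2-\frac{4\epsilon}{(1+\epsilon)^2}\Big).$$
The zeros of $P'^2$ are $e^{\pm i\psi^-}$, those of $Q'^2$ are $e^{\pm i\psi^+}$, and all are simple.

Consider the loop which runs along the radius from $0$ towards $e^{i\psi}$, turns once around this point, and returns. It changes the sign of $P'$ exactly when $\psi=\psi^-$, and the sign of $Q'$ exactly when $\psi=\psi^+$. By (3.6) it carries $x$ to $\tau_{t,\psi}x$.

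So $W_0$ is stable under the $\tau_{t,\psi}$. It is stable under the $\sigma_t$ by 2.10, since $\sigma_n$ acts trivially on $\Omega(\delta)$. By transitivity $W_0=\Omega(\delta)$. The remaining assertions follow from 2.10, because the automorphisms $\sigma_t$ of $S$ fix the origin. ∎

**3.7 COROLLARY** *There are a dense open $T^0\subset T$ and an open $\mathcal U^0\subset\mathcal U$ containing its image, such that $\mathcal V'$ is étale of degree $N$ over $\mathcal U^0$. Its monodromy over $T^0$ is $G_T$. Its fibre over any smooth curve in $\mathcal U^0$ is the whole of $V^r$.*

*Proof.* By 3.5, $\mathcal V'$ has $N$ distinct points over a general $X_a$. Over a smooth curve in $\mathcal U$ the locus $V^r$ is finite, so it has length $N$. ∎

The rest of this section is combinatorial. Let $\sim$ be a $\Gamma(\lambda)$-invariant equivalence relation on $\Omega(\lambda)$. We say that $\sim$ has a *flip* if $x\sim\sigma_tx\ne x$ for some $x$ and $t$. We say that $x$ has a *step at $t$* if $x\sim\tau_{t,\psi}x\neq x$ for some $\psi$. We will constantly use the following remark:
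$$\text{if } x\sim y \text{ and } \psi\in\Psi_t(x)\setminus\Psi_t(y), \text{ then } \tau_{t,\psi}x\sim\tau_{t,\psi}y=y\sim x. \tag{3.8}$$
Note also that the off-diagonal boxes of $\lambda$ are connected under adjacency, and that any two adjacent boxes are consecutive in some tableau.

**3.9 LEMMA** *Assume that $\sim$ has a flip.*

*(i) All changes of sign, and all exchanges of two off-diagonal boxes, preserve each equivalence class.*

*(ii) If $\lambda\supset(4,2)$, there is only one class.*

*Proof.* (i) Call an off-diagonal box $b$ *free* in a tableau if changing its sign preserves the class. This does not depend on the signs chosen, since the $\sigma_t$ commute and act transitively on the signs.

Let $b$ be free, and let $b'$ be an off-diagonal box forming a window with $b$. By 3.3(ii) and (3.8), for every choice of signs, all the $\tau_{t,\psi}$ at this window preserve the class. For a domino this shows that $b'$ is free. For incomparable boxes it gives
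$$(x_t,x_{t+1})\sim(x_{t+1},x_t)\sim(-x_t,-x_{t+1}),$$
so all eight orderings and signings of $b,b'$ are equivalent.

In particular $b$ stays free after an exchange with an off-diagonal box. It also stays free after any other exchange, because one $\tau_{t,\psi}$ then performs the exchange for both signs of $b$ (use 3.3(iii) if $b$ is exchanged with a diagonal box). So $b$ is free in all tableaux. By the previous paragraph the same then holds for the off-diagonal boxes adjacent to $b$, hence for all off-diagonal boxes. This proves (i).

(ii) By (i) the classes are sets of unsigned tableaux. By 3.3(iii), each generator of $\Gamma(\lambda)$ acts on the classes either trivially or as one of the involutions $\zeta_{t,c}$, $c\geq2$. Here $\zeta_{t,c}$ exchanges the boxes in positions $t,t+1$ if their contents are $\{0,c\}$, and fixes all other tableaux. In particular:

(∗) $\zeta_{t,c}$ fixes every class containing a tableau whose contents at $t,t+1$ are not $\{0,c\}$.

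Let $R$ be the tableau which lists the columns from left to right. By transitivity it suffices to show that every $\zeta_{t,c}$ fixes the class of $R$. The only ones which move $R$ exchange $(j,j)$ with $(1,j+1)$, for some $j\ge2$. Let $R'$ be the resulting tableau. Since $\zeta_{t,c}$ is an involution, it suffices to show that it fixes the class of $R'$.

Let $j\ge3$. In $R'$ the boxes $(j-1,j)$ and $(1,j+1)$ are consecutive, off-diagonal and incomparable. Exchanging them gives an equivalent tableau with contents $1,0$ at $t,t+1$, and (∗) applies.

Let $j=2$. Then $R'$ begins with $11,12,13,22,23$, followed by $33$ if this box is present, and then by $14$. We move $14$ to the left without leaving the class. It passes $33$ by the argument just given, and it passes $23$ by (i). It passes $22$ by (∗), since $R'$ has contents $0,1$ in positions $4,5$. The resulting tableau has contents $2,3$ in positions $3,4$, and (∗) applies again. ∎

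**3.10 PROPOSITION** *If $(4,2)\subset\lambda\subset\delta$, the only $\Gamma(\lambda)$-invariant equivalence relations on $\Omega(\lambda)$ are equality, equality up to a global sign, and the total relation.*

*Proof.* By 3.9 we may assume that $\sim$ has no flip. We must show that $x\sim y$ implies $y=\pm x$.

*(a) Equivalent sequences have their zeros in the same positions, and the same contents next to each zero. No step occurs at a window containing a zero.*

If $x\sim y$ and $x_t=0\neq y_t$, then $\sigma_ty\sim\sigma_tx=x\sim y$ is a flip. A step at a window containing a zero would either move the zero or be a flip. The assertion on contents now follows from 3.3(iii) and (3.8).

*(b) If two different off-diagonal boxes can be added to a shape $\nu$, then some signed tableau of shape $\nu$ has last entry with nonzero cosine.*

One of the two boxes extends a row $i\geq2$. Then the last box of row $i-1$ is removable, and so is the last box of the last row. Their contents differ, so at most one of them has $\varphi_c=\pi/2$.

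*(c) There are no steps.*

Otherwise take a step $x\sim x'=\tau_{t,\psi}x$ with $t$ minimal. By (a), $x_tx_{t+1}\ne0$, so $t\geq 2$. Let $\nu$ be the shape formed by the first $t-1$ boxes. Acting on both sequences, we may rearrange their common initial segment and their common final segment as we please.

Suppose that the step is an exchange. By (b) we may assume $\cos x_{t-1}\neq0$. Then $\Psi_{t-1}(x)\neq\Psi_{t-1}(x')$ by 3.3(iv). So (3.8) gives a step at $t-1$, a contradiction.

Hence the window is a domino, and $x'=\sigma_t\sigma_{t+1}x$. If we can arrange $x_{t-1}\ne0$, then 3.3(ii) gives a step at $t-1$. So $\nu$ is a staircase $(j,\dots,1)$, and the box in position $t$ is $(1,j+1)$.

If $j\ge2$, exchange this box with $(j,j)$ in both sequences. They then differ by the signs at $t-1$ and $t+1$, and the entry at $t-2$ is nonzero. By 3.3(ii) there is a step at $t-2$, again a contradiction.

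So $j=1$, and the two sequences differ by the signs of the boxes $12$ and $13$. We may assume that their tableau begins with $11,12,13,22,23,14$. After exchanging $13$ and $22$ in both, it begins with
$$11,\ 12,\ 22,\ 13,\ 23,\ 14 .$$
By 3.3(ii) and (3.8) at the window $13,23$, we get $x\sim\sigma_4\sigma_5x$. The same argument for this new pair, at the window $23,14$, shows that $x$ is equivalent to a sequence in which $23$ and $14$ are exchanged. Now exchange $22$ and $13$ in both of these sequences. They have a zero in position $4$, followed by different contents. This contradicts (a).

*(d) Conclusion.* By (c) and (3.8), $x\sim y$ implies $\Psi_t(x)=\Psi_t(y)$ for all $t$.

Suppose that the tableaux of $x$ and $y$ first differ in position $t$. By (a) both boxes in that position are off-diagonal. Since the sets $\Psi$ agree, any $\tau$ acting on the first $t-1$ positions changes the two initial tableaux in the same way. So by (b) we may assume $\cos x_{t-1}=\cos y_{t-1}\ne0$. This contradicts 3.3(iv).

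Thus $y$ is obtained from $x$ by changing the signs on a set $\Sigma$ of off-diagonal boxes. By 3.3(ii), two consecutive off-diagonal boxes are both in $\Sigma$ or both outside it. Therefore every generator carries $(x,y)$ to a pair with the same set $\Sigma$. By transitivity, any two adjacent off-diagonal boxes are both in $\Sigma$ or both outside it. Hence $y=\pm x$. ∎

## 4. Branch divisors and reflections

By a *reflection* we mean a permutation $(x\ \ y)(-x\ \ {-y})$ of $\Omega(\delta)$ with $y\neq\pm x$. We will find one in $G_T$ by studying $W$ near a point of the axis $\epsilon_t$, where $t=n-3$ throughout this section.

Every tableau of shape $\delta$ ends with the contents $1,0$. Its window at $t$ has contents $\{0,2\}$ or, if $r\geq4$, possibly $(3,2)$. In the first case the first $n-4$ boxes form the shape
$$\mu=(r,r-1,\dots,4,2),$$
where $\mu=(2)$ if $r=3$. The removable boxes of $\mu$ have content $1$ or $3$.

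Let $\psi_0<\pi/2$ be the angle $\psi^-$ of a window with contents $\{0,2\}$. Put $\epsilon_0=e^{i\psi_0}$ and $P_0=\cos(\varphi_2/2)$. Let $o$ be the point of the axis with $\epsilon_t=\epsilon_0$. It belongs to $S$, because
$$\kappa(\epsilon_0)=P_0^2\neq0,\qquad\kappa(-\epsilon_0)=1-\frac{\sin^2\theta}{\cos^2(\psi_0/2)}>0.$$
We transport the labels $\Omega(\delta)$ along the radius from the origin to $o$. Let $\Omega^*$ be the set of labels of the form
$$x=(x'',\ \pm\varphi_2,\ 0,\ \pm\varphi_1,\ 0),\qquad x''\in\Omega(\mu),$$
with independent signs. For $x\in\Omega^*$ let $\bar x$ be obtained by interchanging the entries $x_t$ and $x_{t+1}$.

**4.1 LEMMA** *Over a neighbourhood of $o$, the variety $W$ is a disjoint union of pieces of degree one and two. The pieces of degree two have sheets $\{x,\bar x\}$, with $x\in\Omega^*$. Each is branched along a smooth hypersurface germ $B(x)$ transversal to the axis, and $B(-x)=B(x)$.*

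*Proof.* We first check that $\psi_0\notin\Psi_t(x)$ for a window with contents $(3,2)$. Otherwise the distance in $\mathbf R/2\pi\mathbf Z$ between $\varphi_2$ and one of $\pm\varphi_3$ would be $\varphi_2$. This means $\varphi_3=2\varphi_2$ or $\varphi_3+2\varphi_2=2\pi$. But here $k\geq6$, and (3.1) gives
$$\varphi_3<8\theta<2\varphi_2,\qquad \varphi_3+2\varphi_2<20\theta\le2\pi .$$

By (3.6), a point of $W$ over $o$ determines $(P,P',Q,Q')$ up to a common sign. So two sheets over the axis can meet above $o$ only if $P'$ or $Q'$ vanishes there. This happens exactly for the windows with contents $\{0,2\}$, where $P'=0$ and $Q'\neq0$. The sheets which meet are $x$ and $\bar x$. This gives the decomposition.

On a piece of degree two, let $\Delta$ be the square of the difference of the two values of $y_t$. It is holomorphic near $o$. By (3.6) its restriction to the axis is a unit times $P'^2$, which has a simple zero. We take $B(x)=\{\Delta=0\}$. The last assertion follows from the symmetry $y_j\mapsto y_{-j}$. ∎

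**4.2 LEMMA** *Let $x,y\in\Omega^*$ with $x_t=y_t$. If $y_{t-1}=-x_{t-1}$, or if $y_{t+2}=-x_{t+2}$, then $B(x)\neq B(y)$.*

*Proof.* In the first case put $\xi=\epsilon_{t-1}$ and $u_0=x_{t-1}$. In the second put $\xi=\epsilon_{t+1}$ and $u_0=x_{t+2}$. Thus $u_0$ has content $1$ or $3$. We restrict to the plane with coordinates $\epsilon=\epsilon_t$ and $\xi$, and compute the tangent line to $B(x)$ in this plane.

Here $\Lambda$ has a block of size six. Let $v,w$ be the angular coordinates of the window, and $u$ that of the neighbouring position. We use $P,P',Q,Q'$ and $F_2$ for the functions of $(v,w,\epsilon)$ defined in section 2.

Since $\sqrt{\kappa(\xi)}=1+2\xi\sin^2\theta+O(\xi^2)$, formula (2.5) gives
$$F_3(Z)=(Z-\cos u)\,F_2(Z)+4\xi\sin^2\theta\,\sin u\cdot DF_2(Z)+O(\xi^2), \tag{4.3}$$
where $D=\partial_v+\epsilon\partial_w$ in the first case and $D=\epsilon\partial_v+\partial_w$ in the second. To check this, put $s_j=1$ for $j\in K$ and $s_j=-1$ otherwise. A factor $\gamma_{jl}$ occurs in (2.5) with exponent $(1-s_js_l)/2$, and multiplication by $s_j-s_{-j}$ acts as $-2i\,\partial/\partial v_j$. So, to first order, the factors linking the window to its neighbour act on $F_1F_2$ as the operator $1+4\xi\sin^2\theta\,\partial_uD$.

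Put $Z_2=\cos\varphi_2$. On the piece $\{x,\bar x\}$ the roots of $F_3$ are $\cos u_0$, $1$ and $Z_2$. Using 2.7 for the middle equation, we obtain
$$F_3(\cos u_0)=0,\qquad(\partial_v+\partial_w)F_3(1)=0,\qquad F_3(Z_2)=0. \tag{4.4}$$
At the point over $o$ we have $u=u_0$, $P=Q=P_0$, $P'=0$ and $Q'=Q'_0\neq0$. The number $Q'_0$ depends only on $x_t$.

We have $P^2+P'^2=\kappa(\epsilon)$, and the derivative of $\kappa$ at $\epsilon_0$ is nonzero. Hence $(u,P,P',Q,\xi)$ are local coordinates on the space of $(u,v,w,\epsilon,\xi)$. At our point
$$F_2(\cos u_0)\neq0,\qquad(\partial_v+\partial_w)(P-Q)=Q_0'\ne0,\qquad \partial_PF_2(Z_2)=\partial_QF_2(Z_2)=2P_0(1-Z_2)\neq0.$$
Recall also that $F_2(1)=(P-Q)^2$. By (4.3), the equations (4.4) therefore define a smooth surface with coordinates $(P',\xi)$. On it $u=u_0+O(\xi)$ and
$$P-Q=-4\xi\sin^2\theta\,\frac{\sin u_0}{1-\cos u_0}\,D(P-Q)+O(\xi^2),$$
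$$P+Q-2P_0=-4\xi\sin^2\theta\,\frac{\sin u_0}{Z_2-\cos u_0}\,D(P+Q)+O(\xi^2).$$
Now $DP$ is a multiple of $P'$, and $DQ=-\frac12(1+\epsilon)Q'$. Adding the two equations gives $P=P_0+\beta\,\xi+O(\xi P',\xi^2)$, where
$$\beta=-\sin^2\theta\,(1+\epsilon_0)\,Q'_0\,\sin u_0\left(\frac1{1-\cos u_0}-\frac1{Z_2-\cos u_0}\right).$$
Therefore
$$\kappa(\epsilon)=P'^2+P_0^2+2P_0\beta\,\xi+O(\xi P',\xi^2).$$
So the surface is a double cover of the $(\epsilon,\xi)$-plane, with branch curve
$$\kappa(\epsilon)=P_0^2+2P_0\beta\,\xi+O(\xi^2).$$

The sheets $x$ and $\bar x$ lie on this surface and are generically distinct. Hence this curve is the intersection of $B(x)$ with the plane. The number $\beta$ is nonzero, and it changes sign with $u_0$. So $B(x)$ and $B(y)$ have different tangent lines in the plane. ∎

**4.5 PROPOSITION** *If $x,y\in\Omega^*$ and $B(x)=B(y)$, then $y=\pm x$.*

*Proof.* Replacing $y$ by $-y$ if necessary, assume $x_t=y_t$. By 4.2 also $x_{t+2}=y_{t+2}$, so the last four entries agree. Fix these four entries. Equality of the germs $B$ then defines an equivalence relation on $\Omega(\mu)$. We claim that it is $\Gamma(\mu)$-invariant.

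For $s\le n-4$ the automorphism $\sigma_s$ of $W\to S$ fixes the axis $\epsilon_t$ pointwise. It carries $B(x)$ to $B(\sigma_sx)$, so it preserves the relation.

For $s\le n-5$, move $\epsilon_s$ along the loop defining $\tau_{s,\psi}$, keeping $\epsilon_t=\epsilon_0$ and the other coordinates zero. The windows at $s$ and $t$ belong to different diagonal blocks, so (3.6) applies to each separately. The pieces of degree two stay disjoint along the loop. Their branch divisors are graphs, expressing $\epsilon_t$ as a function of the other coordinates, and they continue analytically along the loop. The germ $B(x)$ returns as $B(\tau_{s,\psi}x)$. Equal germs have equal continuations, which proves the claim.

The last entry of any $x''\in\Omega(\mu)$ is nonzero. So by 4.2 the relation never identifies $x''$ with $-x''$. If $r\geq4$, it is therefore equality by 3.10. If $r=3$, the same holds because $\Omega(\mu)=\{(0,\pm\varphi_1)\}$. ∎

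**4.6 THEOREM** *$G_T$ contains $W(D_{N/2})$.*

*Proof.* Let $x\in\Omega^*$. By 4.1 and 4.5, a small loop around a general point of $B(x)$ acts as the reflection $(x\ \ \bar x)(-x\ \ {-\bar x})$.

Let $G'$ be the subgroup generated by all the reflections in $G_T$. By 3.5 it is normalized by $\Gamma(\delta)$. So its orbits define an invariant equivalence relation, for which $x\sim\bar x\neq\pm x$.

If $r\ge4$, this relation is total by 3.10. If $r=3$, then $\sigma_t$ fixes $\bar x$ and moves $x$, so the relation has a flip. The only two tableaux of shape $\delta$ are those of $x$ and $\bar x$, and the relation is total by 3.9(i). Thus $G'$ is transitive on $\Omega(\delta)$.

Write $\Omega(\delta)=\{\pm e_1,\dots,\pm e_{N/2}\}$. Our reflections are then those in the roots $\pm e_i\pm e_j$. Since $G'$ is transitive on the pairs $\{\pm e_i\}$, it contains reflections forming a spanning tree on them. After changing the signs of some $e_i$, these generate the reflections in all the roots $e_i-e_j$. The group they generate is not transitive on $\Omega(\delta)$. So $G'$ also contains the reflection in some $e_i+e_j$, and $G'=W(D_{N/2})$. ∎

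## 5. Conclusion

Let $G$ be the monodromy group of $V^r$ over $\mathcal R_g$. By 3.7 it is the monodromy group of $\mathcal V'$ over $\mathcal U^0$. The involution $\iota^*$ acts freely on the fibres of this covering, as it does on $\Omega(\delta)$, and it commutes with $G$.

**5.1 PROPOSITION** *$G$ consists of even permutations.*

*Proof.* Since $N/2$ is even, $\iota^*$ is an even permutation. So the sign of the monodromy defines a double covering of a dense open subset of the moduli stack of pairs $(C,\eta)$, where $\eta\in H^1(C,\mathbf Z/2)$ is the class of $\pi$.

*This covering is unramified.* Suppose that the local monodromy at a general point of some divisor is odd. Its cycles are permuted by $\iota^*$, so one of them is $\iota^*$-invariant. The limit $L\in V^r$ of the corresponding sheets satisfies $\iota^*L\cong L$. Thus $L=\pi^*\vartheta$, with $\vartheta^{\otimes2}=\mathrm{Nm}\,L=\omega_C$, and
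$$h^0(\vartheta)+h^0(\vartheta\otimes\eta)\geq r+1\ge4.$$
So $C$ has either a theta characteristic with $h^0\geq3$, or two with $h^0=2$. By Teixidor ([T]), the curves of the first kind have codimension at least three in moduli. Moreover the general curve in each component of the theta-null divisor has only one theta characteristic with $h^0=2$. So neither case occurs along a divisor.

By purity, the sign is a character $\chi$ of the stabilizer of $\eta$ in the mapping class group. We show that $\chi=1$. Write $T_\alpha$ for the Dehn twist about a nonseparating simple closed curve $\alpha$. Under the stabilizer these curves form three orbits:

1. $\eta(\alpha)=1$;
2. $\eta(\alpha)=0$, and $\alpha$ is not Poincaré dual to $\eta$ modulo $2$;
3. $\alpha$ is Poincaré dual to $\eta$ modulo $2$.

For $a\in T^0$ the covering $\mathcal V'$ is trivial over a small versal deformation of $(X_a,\iota)$. The loop around the divisor where the fixed node persists is $T_\alpha^2$, with $\alpha$ of type 1. The loop around a divisor where a pair of conjugate nodes persists is $T_\alpha$, with $\alpha$ of type 2. So $\chi$ is trivial on all such elements.

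A curve of type 3 is a boundary component of a four-holed sphere with connected complement. The other six curves of the corresponding lantern relation are of type 2. So $\chi$ is also trivial on the twists of type 3.

In particular $\chi$ is trivial on the squares of all nonseparating twists. These generate the level two subgroup ([H]). Hence $\chi$ factors through the stabilizer of $\eta$ in $\mathrm{Sp}_{2g}(\mathbf F_2)$. This group is generated by the transvections in the vectors on which $\eta$ vanishes, and these are the images of the twists of types 2 and 3. Therefore $\chi=1$. ∎

**5.2 THEOREM** *Let $k\geq r+2$. At a general point of $\mathcal H_{g,k}$ the locus $V^r$ consists of $N$ distinct points. Their monodromy group $G_k$ satisfies $G_k=G=W(D_{N/2})$.*

*Proof.* Let $\mathcal K$ be the stack of triples $(Y,\iota,\phi)$. Here $Y$ is a connected nodal curve of genus $2g-1$, the involution $\iota$ is as in the definition of $\mathcal M$, and $\phi:Y\to\mathbf P^1$ is a finite $\iota$-invariant map of degree $2k$.

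The cotangent complex of $\phi$ is a sheaf of finite length and of projective dimension at most one. So the deformations of a triple are unobstructed, and they can be prescribed independently at the $\iota$-orbits of nodes and ramification points. A node $zw=0$ is smoothed to $zw=s$, keeping the expression of $\phi$ in $z$ and $w$. At a fixed node the involution $(z,w)\mapsto(-z,-w)$ becomes free. Hence $\mathcal K$ is smooth and $\mathcal H_{g,k}$ is dense in it.

For $a\in T$, attach a line with coordinate $w$ to $X'_a$, gluing $0$ to $0$ and $\infty$ to $\infty$. Extend $\iota$ by $w\mapsto-w$. Put $\phi=z^{2k-2}$ on $X'_a$ and $\phi=w^2$ on the line. This is well defined because $q^{2k-2}=1$, and it has degree $2k$. We obtain a map $T\to\mathcal K$, and the stable model of the curve attached to $a$ is $X_a$.

Let $\mathcal K^0\subset\mathcal K$ be the open set where the stable model lies in $\mathcal U^0$. It is smooth and irreducible, and we have maps
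$$T^0\to\mathcal K^0\to\mathcal U^0.$$
The first assertion follows from 3.7. The monodromy of the pull-back of $\mathcal V'$ to $\mathcal K^0$ does not change on restriction to a dense open subset, so it is $G_k$. By 4.6 and 5.1,
$$W(D_{N/2})\subset G_T\subset G_k\subset G\subset W(D_{N/2}).\qquad∎$$

It remains to see that the bound on $k$ cannot be lowered. The reason is a parity invariant of the kind introduced by Mumford ([M]).

**5.3 PROPOSITION** *The conclusion of 5.2 is false for $k=r+1$.*

*Proof.* Suppose that it holds. At a general point of $\mathcal H_{g,k}$, every $L\in V^r$ is then a reduced isolated point. By Welters' description of the tangent space to $V^r$ ([W]), we have $h^0(L)=r+1=k$, and the map
$$\wedge^2H^0(L)\to H^0(\omega_C\otimes\eta),\qquad s\wedge s'\mapsto s\,\iota^*s'-s'\,\iota^*s,$$
is surjective. Both sides have dimension $g-1$, so it is bijective.

Let $A$ be the pull-back of $\mathcal O_{\mathbf P^1}(1)$ to $\tilde C$, with invariant sections $s_0,s_1$. A nonzero $s\in H^0(L\otimes A^{-1})$ would give the element $ss_0\wedge ss_1$ of the kernel. So $H^0(L\otimes A^{-1})=0$.

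Let $F$ be a reduced fibre of $C\to\mathbf P^1$. The norm, followed by the trace to $\mathbf P^1$, defines a nondegenerate quadratic form on the $2k$-dimensional space $L|_{\pi^{-1}F}$. The space $H^0(L)$ embeds in it. It is maximal isotropic, since holomorphic forms have trace zero on $\mathbf P^1$.

For each of the $2^k$ liftings $\tilde F$ of $F$ to $\tilde C$, the vectors vanishing on $\tilde F$ also form a maximal isotropic subspace. It changes family when one point of $\tilde F$ is replaced by its conjugate. So the liftings fall into two classes, and $h^0(L(-\tilde F))$ is even on exactly one of them. This defines a monodromy-equivariant map from $V^r$ to the set of the two classes.

The covering $\tilde C\to\mathbf P^1$ has monodromy group $W(D_k)$, and its local monodromies are reflections. Choosing one of the two classes amounts to choosing a structure of $W(D_k)$-covering on its Galois closure. The Hurwitz space of such coverings is irreducible ([K]), so the monodromy exchanges the two classes. Hence $G_k$ preserves a partition of $V^r$ into two halves. The group $W(D_{N/2})$ preserves no such partition. ∎
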